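\documentclass[a4paper, 12pt, notitlepage]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\mix}{\operatorname{mix}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Extremal functions for sandpiles]{Extremal functions for the spectrum of the abelian sandpile model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hough and Son expressed the spectral gap and mixing time of sandpiles on a periodic tiling through minimization problems, which they solved by computer for four tilings and asymptotically for $\zed^d$ as $d\to\infty$. This article solves these problems exactly on $\zed^d$ for every $d\geq 3$ and every boundary codimension, and solves the periodic problems on all irreducible root lattices of rank at least 3. It follows that on $\zed^d$ the torus and the open coordinate cube have the same mixing constant in every dimension. For a box turned through $45^\circ$ this fails in dimensions 4 and 5, and in no higher dimension. Over all tilings, an open boundary multiplies the mixing constant by at most $2^{d-1}/d$, and this factor is attained.
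\end{abstract}

\maketitle

\section{Introduction}
The approach of a large Markov chain to equilibrium is measured by its spectral gap and by its mixing time. When there is a cut-off, the mixing time has a well defined leading constant, and one may ask which eigenfunctions determine this constant and whether it depends on the boundary condition.

In the abelian sandpile model of Bak, Tang and Wiesenfeld \cite{BTW88}, a step of the chain drops a chip on a random vertex and then stabilizes. Jerison, Levine and Pike \cite{JLP19} described the eigenfunctions on a finite graph and related the gap to a shortest vector problem. Hough, Jerison and Levine \cite{HJL19} proved cut-off on the square torus. Hough and Son extended this to periodic tilings \cite{HSa}, and studied the resulting constants in \cite{HSb}. There they showed that an open boundary changes the mixing constant of the D4 lattice, and does not change that of $\zed^d$ once $d$ exceeds an unspecified bound. Later work on the mixing of this chain, such as \cite{KSW} and \cite{BCD}, concerns other graphs, and to our knowledge the results of \cite{HSb} have not been improved. The aim of this article is to identify the extremal eigenfunctions in all dimensions $d \geq 3$, without a computer search, and to decide when the boundary matters.

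\subsection{Precise statement of results}
A \emph{tiling} $\sT$ is a connected, locally finite, periodic graph in $\bR^d$. Its Laplacian is $\Delta\xi(v)=\sum_{w\sim v}(\xi_v-\xi_w)$, and for $d\geq3$ its Green's function $g_v$ is the solution of $\Delta g_v=\delta_v$ which vanishes at infinity. Let $\sH^2$ be the set of $\xi\in\ell^2(\sT)$ with $\Delta\xi$ integer valued, and put
\[
 f(\xi)=\sum_{x}\bigl(1-\cos 2\pi\xi_x\bigr),\qquad
 \gamma=\inf\Bigl\{f(\xi):\xi\in\sH^2,\ \sum_x\Delta\xi(x)=0,\ \xi\not\equiv0\bmod 1\Bigr\}.
\]
The tiling satisfies the \emph{reflection condition} if, after a dilation, it is $\zed^d$ periodic, it is symmetric in each hyperplane $x_i=n$, $n \in \zed$, and no edge crosses these hyperplanes. In that case let $\sH^2_S$ consist of the $\xi\in\sH^2$ which are odd in $x_i$ for each $i\in S$. For $0\leq j\leq d$ the \emph{spectral parameters} and \emph{spectral factors} are
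\[
 \gamma_j=\min_{|S|=j}\ \inf\bigl\{2^{-j}f(\xi):\xi\in\sH_S^2,\ \xi\not\equiv0\bmod1\bigr\},\qquad
 \Gamma_j=\frac{d-j}{\gamma_j},\qquad \Gamma=\max_j\Gamma_j .
\]
No symmetry is needed to define $\gamma_0$, and $\gamma_0=\gamma$ when $d\leq4$, see \cite{HSa}. Let $\bT_m$ and $\sT_m$ be the pieces of $\sT$ of side $m$ with periodic and open boundary.

\begin{theorem*}[Hough and Son \cite{HSa}]
As $m\to\infty$, the sandpile chain on $\bT_m$ has spectral gap $(\gamma+o(1))/|\bT_m|$. From a recurrent state it has a total variation cut-off at $t_{\mix}\sim\frac12\Gamma_0|\bT_m|\log m$. Under the reflection condition, the chain on $\sT_m$ has a cut-off at $t_{\mix}\sim\frac12\Gamma|\sT_m|\log m$.
\end{theorem*}

One says that the \emph{bulk controls} the mixing if $\Gamma=\Gamma_0$, and otherwise that the \emph{boundary controls} it. In the plane the bulk always controls \cite{HSa}.

A \emph{lattice tiling} is the Cayley graph of a lattice $\Lambda<\bR^d$ with respect to a finite generating set $U=-U$, $0\notin U$. Its degree is $q=|U|$. Call it \emph{edge transitive} if the linear maps preserving $U$ act transitively on $U$. Examples are $\zed^d$, and the \emph{root lattices} $\mathsf A_d$, $\rD_d$, $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$ with $U$ the set of roots. For $\rD_d$ take $U=\{\pm e_i\pm e_j: i<j\}$. Then $\rD_3=\mathsf A_3$ is the face centered cubic lattice, and $\rD_4$ with the coordinate hyperplanes is the D4 example of \cite{HSb}.

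The first result solves the periodic problems. In \cite{HSb} the minimizers were found for $\rD_3$ and $\rD_4$ by computer, and for $\zed^d$ when $d$ is sufficiently large.

\begin{theorem}\label{periodic_theorem}
\emph{(a)} Let $\sT$ be $\zed^d$ or a root lattice, $d\geq3$. Modulo 1, the functions attaining $\gamma$ are exactly the $g_a-g_b$ with $a,b$ adjacent. With $W=qg_0(0)$, for some $0\leq\vartheta\leq1$,
\begin{equation}\label{gamma_formula}
 \gamma=2\Bigl(1-\cos\frac{2\pi}{q}\Bigr)+\frac{4\pi^2(W-1)}{q^2}-\vartheta\,\frac{4\pi^4(W-1)^3}{3q^4}.
\end{equation}
\emph{(b)} Let $\sT$ be any edge transitive lattice tiling, $d\geq5$. Modulo 1, the functions attaining $\gamma_0$ are exactly the $\pm g_a$, and $\gamma_0<\gamma$.
\end{theorem}

For $\rD_4$ the last term of \eqref{gamma_formula} is less than $6\times10^{-6}$. The quadrature $2W/q^2=0.0038397$ of \cite{HSb} then gives $\gamma=0.07540$ to five places, in place of $0.075554\pm0.00024$.

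The next result solves the open boundary problems. Let $\Omega_j$ be the set of vertices with $x_1,\dots,x_j>0$, and call a vertex of $\Omega_j$ a \emph{corner} if it minimizes $x_1+\dots+x_j$.

\begin{theorem}\label{open_theorem}
Let $\sT=\zed^d$ with $d\geq3$, or $\sT=\rD_d$ with $d\geq4$, and let $1\leq j\leq d$. With one exception, $\gamma_j$ is attained by the function which is odd in $x_1,\dots,x_j$ and whose Laplacian on $\Omega_j$ is a unit mass at a corner. The exception is $\gamma_1$ on $\zed^3$, which is attained when the Laplacian on $\Omega_1$ is $\delta_{(1,0,0)}-\delta_{(1,1,0)}$.
\end{theorem}

For $0\leq r\leq d/2$ let $\zed^d_r$ be the lattice tiling generated by $\pm e_{2i-1}\pm e_{2i}$ for $i\leq r$ and $\pm e_i$ for $i>2r$. As a graph it is $\zed^d$, but the box is turned through $45^\circ$ in $r$ coordinate planes.

\begin{theorem}\label{mixing_theorem}
\emph{(a)} On $\zed^d$ the bulk controls the mixing for every $d\geq3$.

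\emph{(b)} On $\rD_d$, $d\geq3$, the boundary controls if and only if $d=4$.

\emph{(c)} On $\zed^d_r$, $r\geq1$, $d\geq4$, the boundary controls if and only if $d\in\{4,5\}$.
\end{theorem}

Part (a) removes the hypothesis of large $d$ from \cite[Theorem 3]{HSb}, and the case $d=4$ of (b) recovers the conclusion of \cite[Theorem 2]{HSb}. (Numbering follows the arXiv version.) The expansions of \cite[Theorem 3]{HSb} also gain a term and become uniform in $j$.

\begin{theorem}\label{asymptotic_theorem}
On $\zed^d$, uniformly in $0\leq j\leq d$,
\begin{align*}
 \gamma&=\frac{\pi^2}{d^2}\Bigl(1+\frac1{2d}+\frac{9-\pi^2}{12d^2}+O(d^{-3})\Bigr),\\
 \gamma_j&=\frac{\pi^2}{2d^2}\Bigl(1+\frac{3(2d-j)}{4d^2}+\frac{15(2d-j)^2}{16d^4}-\frac{\pi^2}{12d^2}+O(d^{-3})\Bigr).
\end{align*}
\end{theorem}

The last result shows that, for general tilings, control by the boundary is not a low dimensional phenomenon.

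\begin{theorem}\label{general_theorem}
Let $d\geq3$. Every tiling with the reflection condition has $\Gamma\leq\frac{2^{d-1}}{d}\Gamma_0$. For each $1\leq j\leq d-2$ there is such a tiling with
\[
 \Gamma_j=2^j\Bigl(1-\frac jd\Bigr)\Gamma_0>\Gamma_i\qquad\text{for all } i\neq j.
\]
The case $j=d-2$ shows that the constant $2^{d-1}/d$ is sharp.
\end{theorem}

The planar constants of \cite{HSb} are not revisited. We also leave open the tiling $\zed^3_1$, and the exact boundary minimizers of $\rD_3$.

\subsection{Discussion of method}
As in \cite{HJL19} and \cite{HSb}, a function $\xi$ is studied through its integer \emph{prevector} $\nu=\Delta\xi$. Those works bound $f$ by local optimization programs and enumerate the surviving prevectors. Here $f$ is bounded by a convex function of the energy $\langle\xi,\nu\rangle$, and the energy is bounded by counting paths of length at most three. The second step uses polynomial minorants of the kind familiar from Gauss quadrature \cite{GM10}. This leaves prevectors on at most two points, apart from a square in $\zed^3$ whose $\ell^2$ norm exactly ties that of the minimizer. Two points are then moved together by the two-point rearrangement of Baernstein and Taylor \cite{BT76}.

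The norms of the minimizers are evaluated in terms of the Green's function by an integration by parts, of a type used in lattice perturbation theory \cite{LW95}. Exact evaluation matters, since on $\zed^5$ the factors $\Gamma_0$ and $\Gamma_1$ are very close. The tilings of Theorem \ref{general_theorem} carry finitely supported eigenfunctions, in the spirit of the gadgets of \cite{JLP19}.

\section{The Green's function of a lattice tiling}
Until Section \ref{general_section}, $\sT$ is an edge transitive lattice tiling and $d\geq3$. Thus $q$ is even, $q\geq2d$, and $q=6$ only for $\zed^3$. Let $P$ be the transition operator of simple random walk, so that $\Delta=q(I-P)$. Let $p_n=P^n(0,0)$ and $\hat\mu(\theta)=q^{-1}\sum_{u\in U}\cos(u\cdot\theta)$. Integrals in $\theta$ are against Haar probability measure on the dual torus. Write $G_a=qg_a$, $G=G_0$, and
\[
 W=G(0)=\int\frac1{1-\hat\mu},\qquad B=\|G\|_2^2=\int\frac{1}{(1-\hat\mu)^2}.
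\]
For $\zed^d$ these are denoted $W_d$ and $B_d$. By transitivity and the maximum principle,
\begin{equation}\label{G_max}
 G(u)=W-1\quad(u\in U),\qquad 0< G(x)\leq W-1\quad(x\neq0).
\end{equation}

For $\Omega\subset\Lambda$ let $P_\Omega$ be the walk killed on leaving $\Omega$, and let $G^\Omega_a=\sum_nP_\Omega^n\delta_a$. This function increases with $\Omega$, and
\begin{equation}\label{path_sum}
 \|G_a^\Omega\|_2^2=\sum_{n\geq0}(n+1)P_\Omega^n(a,a).
\end{equation}
For $\zed^d_r$ and $\rD_d$, let $\Omega_S=\{x\in\Lambda:x_i\geq1\text{ for }i\in S\}$. Odd functions vanish on the walls, so restriction identifies $\sH^2_S$ with the $\xi\in\ell^2(\Omega_S)$ for which $q(I-P_{\Omega_S})\xi$ is integer valued. Likewise $G_a^{\Omega_S}$ is the alternating sum of the $G_{a'}$ over the mirror images $a'$ of $a$.

\begin{lemma}\label{comparison_lemma}
For $k\leq d$, $W\leq W_k$ and $B\leq B_k$.
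\end{lemma}
\begin{proof}
Fix linearly independent $u_1,\dots,u_k\in U$. By transitivity, $\hat\mu$ is the average, over the linear maps $\tau$ preserving $U$, of $k^{-1}\sum_i\cos(\tau u_i\cdot\theta)$. For each $\tau$ the angles $\tau u_i\cdot\theta$ are independent and uniform. Apply Jensen's inequality to $(1-\lambda)^{-1}$ and $(1-\lambda)^{-2}$.
\end{proof}

Call a hyperplane a \emph{mirror} if its reflection $\sigma$ is an automorphism of $\sT$, and every edge with ends strictly on opposite sides has the form $\{y,\sigma y\}$. In $\zed^d$ the hyperplanes $x_i=n/2$ and $x_i\pm x_j=n$, $n\in\zed$, are mirrors. In a root lattice, with $\alpha\cdot\alpha=2$ for roots, the hyperplanes $x\cdot\alpha=n$ are mirrors, because $|u\cdot\alpha|\leq1$ for roots $u\neq\pm\alpha$. In both cases the perpendicular bisector of any edge is a mirror.

\begin{lemma}\label{mirror_lemma}
Let $\sigma$ be the reflection in a mirror, let $\sigma\Omega=\Omega$, and let $H$ be the part of $\Omega$ strictly on one side. Let $a,b\in H$.

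\emph{(i)} On $H$, the function $G_a^\Omega-G_{\sigma a}^\Omega$ is non-negative and increases with $\Omega$. It is positive on the connected component of $a$ in $H$.

\emph{(ii)} Let $h=G^\Omega_a-G^\Omega_{\sigma b}$ and $h'=G^\Omega_a-G^\Omega_b$. Then $\|h'\|_\infty\leq\|h\|_\infty$. If $\Psi\geq0$ is strictly convex on $[-\|h\|_\infty,\|h\|_\infty]$ and $\sum\Psi(h_x)<\infty$, then $\sum\Psi(h'_x)\leq\sum\Psi(h_x)$. The inequality is strict if $a$ and $b$ are connected in $H$.
\end{lemma}
\begin{proof}
The function $w=G_a^\Omega-G_{\sigma a}^\Omega$ is odd under $\sigma$. Hence on $H$ it satisfies $w=\Theta(\delta_a+P_Hw)$, where $\Theta(y)=q/(q+1)$ if $y\sim\sigma y$ and $\Theta(y)=1$ otherwise. Since $P^n|w|\to0$ pointwise, iteration gives $w=\sum_n(\Theta P_H)^n\Theta\delta_a$. This proves (i).

For $y\in H$ let $s,s'$ be the values of $G^\Omega_a$ at $y,\sigma y$, and let $t,t'$ be those of $G^\Omega_b$. By (i), $s\geq s'$ and $t\geq t'$. On $\{y,\sigma y\}$ the function $h$ has values $s-t'$ and $s'-t$. The values $s-t$ and $s'-t'$ of $h'$ lie between these and have the same sum. On the mirror $h=h'$. Now (ii) follows by convexity, with strictness coming from $y=a$.
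\end{proof}

Define
\[
 A(x)=\tfrac12\|G_0-G_x\|_2^2=\int\frac{1-\cos(x\cdot\theta)}{(1-\hat\mu)^2}.
\]
By Parseval, if $\nu$ is finitely supported with sum 0, then
\begin{equation}\label{norm_formula}
 \|G*\nu\|_2^2=-\sum_{x,y}\nu_x\nu_yA(x-y).
\end{equation}
In particular, for a half space $\Omega=\Omega_{\{i\}}$ and $a_i=1$, one has $\|G_a^\Omega\|_2^2=A(2e_i)$.

\begin{lemma}\label{identity_lemma}
For $x\in\Lambda$,
\[
 \frac1q\sum_{u\in U}A(x+u)=A(x)+G(x),\qquad \frac1q\sum_{u\in U}u_1A(x+u)=x_1G(x).
\]
In particular $A(u)=W$ for $u\in U$.
\end{lemma}
\begin{proof}
The first identity is immediate from the Fourier integrals, and the last claim is its case $x=0$. The left side of the second is $-\int\sin(x\cdot\theta)\,\partial_{\theta_1}(1-\hat\mu)^{-1}$. Integrate by parts outside a ball of radius $\epsilon$ about 0. The boundary term is $O(\epsilon^{d-2})$.
\end{proof}

\subsection{$\zed^d$ lattice}
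Lemma \ref{identity_lemma} gives $A(x+e_1)-A(x-e_1)=2dx_1G(x)$. Using both identities at $x=e_1$,
\begin{equation}\label{A_cubic}
 A(2e_1)=2d(W-1),\qquad A(e_1+e_2)=\frac{d}{d-1}W.
\end{equation}
By Lemma \ref{mirror_lemma}, $G$ decreases in each $|x_i|$. The mirror $x_1-x_2=1$ gives $G(2e_1)\leq G(e_1+e_2)$ and $A(2e_1)\geq A(e_1+e_2)$.

The values
\[
 W_4=1.239467,\qquad W_5=1.156308,\qquad W_6=1.116963
\]
were computed rigorously in \cite{HSS93}; the first row of Table 2 there lists $2d/W_d$. For $\zed^3$, the closed forms of Watson \cite{W39} and of Glasser and Boersma \cite{GB00} give $W_3=1.51639$ and
\[
\begin{array}{c|cccccccc}
 x&100&110&200&210&211&220&221&300\\ \hline
 G(x)&.51639&.33115&.25734&.21559&.19179&.16833&.15695&.16527
\end{array}
\]
Each of these numbers is correct to within one unit of its last digit.

Put $T_d=\sum_{n\geq3}(2n+1)p_{2n}$, so that $B_d=1+3p_2+5p_4+T_d$. Here $p_2=\frac1{2d}$ and $p_4=\frac{3(2d-1)}{8d^3}$.

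\begin{lemma}\label{bubble_lemma}
One has $1.92<B_5<1.938$, $B_6<1.57$ and $T_6<0.225$. For $d\geq7$, $T_d\leq d^{-1}+d^{-2}$, and $T_d=O(d^{-3})$.
\end{lemma}
\begin{proof}
Let $\beta(s)=e^{-s}I_0(s)$, with $I_0$ the modified Bessel function, so that
\[
 \beta(t/d)^d=\int e^{-t(1-\hat\mu)}=\sum_np_ne^{-t}\frac{t^n}{n!}.
\]
The function $v=\sqrt{2\pi s}\,\beta$ tends to 1 at infinity. By Bessel's equation, $z=-v'/v=1-\frac1{2s}-I_1/I_0$ satisfies $z'=z^2-2z+\frac1{4s^2}$. The power series give $\beta(2)<0.309$, $z(2)>0.05$ and $z(3)<0.024$. Since $z'>0$ wherever $z=0$, $z$ is positive on $[2,\infty)$. The function $\bar z=\frac1{8s^2}+\frac{3}{10s^3}$ has $\bar z(3)=0.025$, and for $s\geq3$
\[
 \bar z'-\bar z^2+2\bar z-\frac1{4s^2}=s^{-4}\Bigl(0.35s-0.9-\bigl(\tfrac18+\tfrac3{10s}\bigr)^2\Bigr)>0.
\]
Hence $z\leq\bar z$ on $[3,\infty)$. It follows that
\begin{equation}\label{bessel}
 \beta(s)\leq0.309\sqrt{2/s}\quad(s\geq2),\qquad 0\leq\log v(s)\leq\frac1{8s}+\frac3{20s^2}\quad(s\geq3).
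\end{equation}

Now $W_d=d\int_0^\infty\beta^d\,ds$ and $B_d=d^2\int_0^\infty s\beta^d\,ds$. Split $\int(s-3)\beta^d$ at $s=3$. With $Z$ a Poisson variable of mean $3d$ this gives
\[
 B_d=3dW_d-\sum_{n\geq0}p_{2n}w_n+J_d,\qquad J_d=d^2\int_3^\infty(s-3)\beta^d\,ds,
\]
where $w_n=\int_0^{3d}(3d-t)e^{-t}\frac{t^{2n}}{(2n)!}\,dt=\E(Z-2n-1)_+$.

Let $d=5$. Then $p_{2n}=10^{-2n}\binom{2n}n a_n$, where $a_n=\sum\binom{n}{n_1,\dots,n_5}^2$, and
\[
\begin{array}{c|cccccccc}
 n&0&1&2&3&4&5&6&7\\ \hline
 a_n&1&5&45&545&7885&127905&2241225&41467725\\
 w_n&14.0000&12.0000&10.0011&8.0115&6.0670&4.2553&2.7077&1.5365
\end{array}
\]
The terms $p_{2n}w_n$ with $n\leq7$ have sum in $[15.6123,15.6124]$. The remaining terms contribute at most $\frac14p_{14}\E(Z-15)^2<0.0054$. By \eqref{bessel}, $1\leq v^5\leq1+\frac5{8s}+\frac6{5s^2}$ for $s\geq3$, so
\[
 0.1944<\frac{25}{(2\pi)^{5/2}}\cdot\frac4{3\sqrt3}\leq J_5\leq\frac{25}{(2\pi)^{5/2}}\cdot\frac4{3\sqrt3}\Bigl(1+\frac1{24}+\frac2{175}\Bigr)<0.2049.
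\]
As $17.3446<15W_5<17.3447$, the bounds for $B_5$ follow.

Let $d=6$. Then $w_n\geq17-2n$, $p_6=1660/12^5$, and $J_6\leq6(2\pi)^{-3}e^{0.35}<0.035$. Thus
\[
 B_6\leq18W_6-17-15p_2-13p_4-11p_6+0.035<1.57,
\]
and so $T_6<0.225$.

Let $d\geq7$. The steps of a closed walk can be matched in opposite pairs, so $(2n+1)p_{2n}\leq(2n+1)!!\,(2d)^{-n}$. This bound decreases in $n$ for $n\leq d-1$. For $n\geq d$, the inequality $|\lambda|\leq e^{|\lambda|-1}$ and \eqref{bessel} give
\[
 p_{2n}\leq2\beta(2n/d)^d\leq2(0.309)^d(d/n)^{d/2}.
\]
Also $\sum_{n\geq d}(2n+1)(d/n)^{d/2}\leq2d+1+\frac{4d^2}{d-4}+\frac{2d}{d-2}\leq12d$. Therefore
\[
 dT_d\leq\frac{105}{8d^2}+\frac{945(d-4)}{16d^3}+24d^2(0.309)^d .
\]
The right side is decreasing and $O(d^{-2})$. It is less than $1.11$ at $d=7$ and less than $0.8$ at $d=8$.
\end{proof}

\subsection{$\rD_d$ lattice}
Here $q=2d(d-1)$. Index values of $A$ and $G$ by the absolute values of the non-zero coordinates. Subtracting the two identities of Lemma \ref{identity_lemma} at $x=e_1+e_2$ gives $\sum_u(1-u_1)A(x+u)=qW$, that is,
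\begin{equation}\label{D_identity}
 A_2+3(d-2)W+(d-2)A_{211}+(d-2)(d-3)A_{1111}=d(d-1)W.
\end{equation}
By Lemma \ref{mirror_lemma}(ii), $A_{211}\geq A_2$ and $A_{1111}\geq A_{11}=W$. Hence
\begin{equation}\label{A_D}
 A(2e_1)\leq\frac d{d-1}W.
\end{equation}

Let $d=3$, where $W=1.34466$ by \cite{W39}. Now \eqref{D_identity} reads $A_2+A_{211}=3W$. The same subtraction at $x=2e_1$ gives $2W+A_{211}=3A_2-3G_2$, so $A_2=\frac14(5W+3G_2)$. Harmonicity at $e_1+e_2$ gives $2G_2+4G_{211}+G_{22}=7W-8$, while $G_2\geq G_{211}\geq G_{22}$ by Lemma \ref{mirror_lemma}(i). Thus on $\rD_3$,
\begin{equation}\label{A_fcc}
 G(2e_1)>0.2,\qquad A(2e_1)>1.83.
\end{equation}

\section{Optimization problem and extremal functions}
It is convenient to work with $h=q\xi$. Let $\Omega$ be $\Lambda$ or one of the $\Omega_S$, and put
\[
 \Phi(t)=\Phi_q(t)=\frac{q^2}{\pi^2}\sin^2\frac{\pi t}q,\qquad F(h)=\sum_{x\in\Omega}\Phi(h_x),\qquad\kappa=\frac{\pi^2}{3q^2}.
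\]
The quantity to be minimized is $2\pi^2q^{-2}F(h)$. A \emph{candidate} is a non-zero $h\in\ell^2(\Omega)$ with $\|h\|_\infty\leq q/2$ whose prevector $\nu=(I-P_\Omega)h$ is integer valued. Reducing $\xi$ modulo 1 changes finitely many values, and on $\Lambda$ it preserves $\sum\nu$. So only candidates need be considered. The prevector has finite support, and $h=\sum_a\nu_aG^\Omega_a$ by the maximum principle. Write
\[
 N=\|\nu\|_2^2,\qquad m_i=\langle\nu,P_\Omega^i\nu\rangle .
\]
If $\sum\nu=0$ then $N$ is even.

On $[0,q/2]$, $\Phi_q(t)$ increases with $t$ and with $q$, while $\Phi(t)/t^2$ decreases in $t$. The function $\Phi$ is strictly convex on $[-q/4,q/4]$, and $\psi(s)=\Phi(\sqrt s)$ is concave on $[0,q^2/4]$. The defect $\rho(t)=t^2-\Phi(t)$ increases with $|t|$, and
\begin{equation}\label{taylor}
 \kappa t^4-\tfrac25\kappa^2t^6\leq\rho(t)\leq\kappa t^4.
\end{equation}
Since $\psi$ increases and $\psi(s)/s$ decreases, for a candidate $h$, a set $R$ and $0<s\leq q^2/4$,
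\begin{equation}\label{concave}
 \sum_{x\in R}h_x^2\geq s\quad\Longrightarrow\quad\sum_{x\in R}\Phi(h_x)\geq\psi(s).
\end{equation}
For $h=G_a^\Omega$ one has $h_a\geq1$, so \eqref{G_max} and \eqref{taylor} give
\begin{equation}\label{defect}
 \rho(1)\leq\|h\|_2^2-F(h)\leq\kappa\bigl(W^4+(W-1)^2(\|h\|_2^2-1)\bigr).
\end{equation}

\begin{lemma}\label{energy_lemma}
For every candidate, $\langle h,\nu\rangle$ is at least as large as each of
\[
 \frac{N^2}{N-m_1},\qquad N+m_1+\frac{m_2}2,\qquad\frac4{81}\bigl(20N+21m_1+24m_2+16m_3\bigr).
\]
\end{lemma}
\begin{proof}
The spectral measure of $P_\Omega$ at $\nu$ lives on $[-1,1)$ and has moments $m_i$. The integral of $(1-\lambda)^{-1}$ against it is $\langle h,\nu\rangle$. The first bound is Jensen's inequality. The other two follow from
\[
 \frac1{1-\lambda}=1+\lambda+\frac{\lambda^2}{1-\lambda}
 =\frac4{81}(20+21\lambda+24\lambda^2+16\lambda^3)+\frac{(1-2\lambda-8\lambda^2)^2}{81(1-\lambda)}.\qedhere
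\]
\end{proof}

Call a candidate \emph{small} if $\|\nu\|_\infty=1$ and $\|h\|_\infty<q/4$.

\begin{lemma}\label{small_lemma}
A candidate is small if $F(h)\leq2.4$. It is also small if $\Omega=\Lambda$, $\sum\nu=0$ and $F(h)\leq2.86$.
\end{lemma}
\begin{proof}
Suppose that $|\nu_x|\geq2$ for some $x$. By Cauchy--Schwarz at $x$, $\|h\|_2^2\geq4q/(q+1)$. By \eqref{concave}, $F(h)>2.9$ if $q\geq8$, and $F(h)>2.47$ if $q=6$.

It remains to improve this when $\Omega=\zed^3$ and $\sum\nu=0$. Then $N\geq6$ is even and $\|\nu\|_1\leq N-2$, so $-m_1\leq\frac13\|\nu^+\|_1\|\nu^-\|_1\leq(N-2)^2/12$. By Lemma \ref{energy_lemma},
\[
 \|h\|_2^2\geq\frac{\langle h,\nu\rangle^2}N\geq N\Bigl(1+\frac{(N-2)^2}{12N}\Bigr)^{-2}>4\qquad(N=6,8,10,12,14).
\]
For $N\geq16$, $\|h\|_2^2\geq N/4\geq4$. Let $|h|$ be largest at $x_0$. If $|h_{x_0}|\geq2.1$ then $F(h)\geq\Phi(2.1)>2.89$. Otherwise apply Cauchy--Schwarz at a point of the support of $\nu$ other than $x_0$, omitting the term at $x_0$. This gives
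\[
 \sum_{x\neq x_0}h_x^2\geq\tfrac67\bigl(1-\tfrac{2.1}6\bigr)^2>0.36 .
\]
So the numbers $h_x^2$ can be decreased until they have sum 4 and none exceeds $3.64$. By concavity, $F(h)\geq\psi(3.64)+\psi(0.36)>2.92$.

Now suppose that $\|\nu\|_\infty=1$ and, say, $h_x\geq q/4$. If $q\geq8$ then $F(h)\geq q^2/(2\pi^2)>3$. If $q=6$, the mean of $h$ over the six neighbors of $x$ is at least $\frac12$, so $F(h)\geq\Phi(\frac32)+\psi(\frac32)>3$.
\end{proof}

For a small candidate, let $\omega$ be the number of edges joining a point where $\nu=1$ to a point where $\nu=-1$. Put $L_q(n)=n\Phi_q\bigl(\frac{2q}{2q+n}\bigr)$.

\begin{lemma}\label{jensen_lemma}
A small candidate satisfies
\begin{equation}\label{jensen}
 F(h)\geq N\Phi\Bigl(\frac{\langle h,\nu\rangle}N\Bigr)\geq N\Phi\Bigl(\frac{qN}{qN+2\omega}\Bigr).
\end{equation}
If $N\geq n$, $q\geq q'\geq6$ and $n\leq2q'$, then $F(h)\geq L_{q'}(n)$.
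\end{lemma}
\begin{proof}
The first inequality is convexity of $\Phi$, applied to the $N$ numbers $\nu_xh_x$ with $\nu_x\neq0$. The second is Lemma \ref{energy_lemma} with $-m_1\leq2\omega/q$. Since $\omega\leq\min(N^2/4,qN/2)$, it follows that $F(h)\geq N\Phi(\tau_N)$ with $\tau_N=\max(\frac{2q}{2q+N},\frac12)$. Both $N\tau_N^2$ and $\Phi(\tau_N)/\tau_N^2$ are non-decreasing in $N$, and $L_q(n)$ increases with $q$.
\end{proof}

The following values are used.
\[
\begin{array}{lll}
 L_6(2)>1.37,&L_6(3)>1.81,&L_6(4)>2.13,\\
 L_6(10)>2.89,&L_8(3)>2.04,&L_8(4)>2.47,\\
 L_{10}(2)>1.60,&L_{10}(4)>2.71,&L_{24}(2)>1.83.
\end{array}
\]
A \emph{dipole} is a candidate with $\nu=\delta_a-\delta_b$. By \eqref{jensen}, a small dipole whose points are not adjacent has $F(h)\geq2\Phi(1)$.

\subsection{Issues of precision}
The only numerical inputs taken from the literature are $W_4$, $W_5$, $W_6$, the value of $W$ for $\rD_3$, and the values of $G$ on $\zed^3$. Every other decimal in the proofs is a value of an elementary function, or of $I_0$ or $I_1$ at 2 or 3. No numerical integration or optimization is performed.

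\subsection{Proof of Theorem \ref{periodic_theorem}}
Let $u\in U$, $h^*=G_0-G_u$ and $F^*=F(h^*)$. By \eqref{G_max}, $|h^*|=1$ at $0$ and $u$, and $|h^*|\leq W-1$ elsewhere. By Lemma \ref{identity_lemma}, $\|h^*\|_2^2=2W$. Hence
\begin{equation}\label{F_star}
 F^*=2\Phi(1)+2(W-1)-2\vartheta\kappa(W-1)^3,\qquad0\leq\vartheta\leq1,
\end{equation}
which gives \eqref{gamma_formula} once $h^*$ is known to be extremal. In particular
\[
 2.83<F^*<2.857\ \text{ on }\zed^3,\qquad2.376<F^*<2.379\ \text{ on }\zed^4,\qquad F^*<2.645\ \text{ on }\rD_3 .
\]
In all other cases $F^*\leq2W_4<2.48$, by Lemma \ref{comparison_lemma}.

For part (a), let $h$ be a candidate on $\Lambda$ with $\sum\nu=0$ and $F(h)\leq F^*$. It is small by Lemma \ref{small_lemma}. We first show that $N=2$. On $\zed^4$ this follows from $L_8(4)>F^*$, and for $q\geq10$ from $L_{10}(4)>F^*$.

\subsubsection*{Case of four or more points in $\zed^3$}
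The bound $L_6(10)>2.89$ excludes $N\geq10$. Two vertices of $\zed^3$ have at most two common neighbors, so $\omega\leq15$ if $N=8$, and $\omega\leq7$ if $N=6$. Then \eqref{jensen} gives $F(h)\geq8\Phi(\frac8{13})>2.92$ and $F(h)\geq6\Phi(\frac{18}{25})>2.96$ respectively.

Let $N=4$. The function $K=54(20+21P+24P^2+16P^3)\delta_0$ has the values
\[
\begin{array}{c|ccccccc}
 x&000&100&110&200&111&210&300\\ \hline
 K(x)&1296&249&72&36&24&12&4
\end{array}
\]
up to symmetry, and vanishes elsewhere. Let $Y$ be the sum of $K(x-y)$ over the four pairs of opposite sign, less its sum over the two pairs of equal sign. By Lemma \ref{energy_lemma}, $\langle h,\nu\rangle\geq\frac2{2187}(5184-2Y)$.

If $\omega\leq2$ then $Y\leq2\cdot249+2\cdot72=642$. If $\omega=3$, the points form a path with alternating signs. With two bends, $Y\leq747+24-144=627$. With one bend, $Y=747+12-108=651$. In all these cases $\langle h,\nu\rangle>3.55$. For the straight path,
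\[
 \langle h,\nu\rangle=4W-6G(100)+4G(200)-2G(300)>3.66 .
\]
Thus if $\omega\leq3$ then $F(h)\geq4\Phi(3.55/4)>2.92$.

If $\omega=4$, the points form a unit square with alternating signs. By \eqref{norm_formula} and \eqref{A_cubic}, $\|h\|_2^2=8W-6W=2W=\|h^*\|_2^2$, so the quartic term decides. At the four points $|h|=t$, where $t=W-2G(100)+G(110)\in(0.8147,0.8148)$. The two mirrors bisecting the sides of the square cut $\zed^3$ into four congruent parts. In each part, the remaining vertices have $\sum h_x^2=W/2-t^2<0.095$. Hence
\[
 F(h)\geq2W-4\kappa(t^4+0.095^2)>2.868>F^*.
\]

\subsubsection*{Case of two points}
After a translation, $h=G_0-G_x$. Write $x=u_1+\dots+u_n$ with $u_i\in U$ and $n$ minimal, and suppose that $n\geq2$. Two generators with negative inner product have sum in $U\cup\{0\}$, so minimality forces $u_i\cdot u_k\geq0$ for all $i,k$. Let $x'=x-u_n\neq0$. The path $0,u_1,u_1+u_2,\dots,x'$ then lies strictly on one side of the mirror bisecting the edge $\{x',x\}$. By Lemma \ref{mirror_lemma}(ii), $G_0-G_{x'}$ is small and has a strictly smaller value of $F$. Iterating gives $F(h)>F^*$, a contradiction. Thus $n=1$, which proves (a).

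\subsubsection*{Case of $\gamma_0$}
Let $d\geq5$, so that $q\geq10$ and $\Phi(1)>0.96$. By \eqref{defect} and Lemmas \ref{comparison_lemma} and \ref{bubble_lemma},
\[
 F(G)\leq B_5-\rho(1)<0.938+\Phi(1)<2\Phi(1).
\]
Every candidate other than the $\pm G_a$ has $F(h)\geq2\Phi(1)$. Indeed, $F(h)>2.04$ if $h$ is not small or if $N\geq3$. If $N=2$, then \eqref{G_max} shows that $|h|\geq1$ at both points of the support. This proves (b).\qed

\subsection{Proof of Theorem \ref{open_theorem}}
By symmetry take $\Omega=\Omega_j$. All corners are equivalent under automorphisms of $\Omega_j$. Let $M_j=F(G_a^{\Omega_j})$ for a corner $a$. Given $b\in\Omega_j$, there is a corner $a$ with $a_i\leq b_i$ for $i\leq j$. Then $\Omega_j+b-a\subset\Omega_j$, so $G_b^{\Omega_j}$ dominates a translate of $G_a^{\Omega_j}$. Therefore
\begin{equation}\label{one_sign}
 F(h)\geq M_j\quad\text{whenever $\nu$ has only one sign.}
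\end{equation}
This also holds for $\rD_3$. A corner has $a_i=1$ for some $i\leq j$, so $M_j\leq A(2e_1)$. All values to be proved minimal are below $2.4$, so only small candidates need be considered.

\subsubsection*{Case of $\rD_d$, $d\geq4$, and of $\zed^d$, $d\geq5$}
For $\rD_d$, \eqref{A_D} gives $M_j\leq\frac43W_4<1.66<L_{24}(2)$. For $\zed^5$, $M_j\leq10(W_5-1)<1.57$, and for $d\geq6$, $M_j\leq B_6<1.57$. These bounds are below $L_{10}(2)$. So $N\geq2$ is excluded, and \eqref{one_sign} completes these cases.

\subsubsection*{Dipoles near a wall of $\zed^d$}
Call a dipole \emph{parallel} if $b-a=\pm e_i$ with $i>j$, and \emph{normal} if $b-a$ is a multiple of some $e_i$ with $i\leq j$. When $j=1$, Lemma \ref{mirror_lemma}(ii) for the mirrors $x_i\in\frac12+\zed$, $i\geq2$, turns any small dipole into a small parallel or normal one without increasing $F$.

For a parallel dipole, Lemma \ref{mirror_lemma}(i) shows that, after translation, $|h|$ is pointwise least when $a$ and $b$ are corners. For corners, \eqref{norm_formula} applied to the odd extension and the recurrence for $A$ give
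\begin{equation}\label{parallel}
 \|h\|_2^2=\begin{cases}4d\bigl(G(e_1)-G(e_1+e_2)\bigr),&j=1,\\
 12\bigl(G(100)-G(110)-G(210)+G(211)\bigr),&j=2,\ d=3.\end{cases}
\end{equation}
Half of this mass lies on each side of the mirror between $a$ and $b$.

For a normal dipole, say $a_1=k$, $b=a+le_1$ with $l\geq1$, and $h=G_b^\Omega-G_a^\Omega$. Let $\Omega'$ be obtained from $\Omega$ by dropping the condition $x_1\geq1$, and let $*$ denote reflection in $x_1=0$. On $\Omega$ one has $h=h'+w$, where
\[
 h'=G_b^{\Omega'}-G_a^{\Omega'},\qquad w=G_{a^*}^{\Omega'}-G_{b^*}^{\Omega'} .
\]
By Lemma \ref{mirror_lemma}(i), $0\leq w\leq G_{a^*}-G_{b^*}$ on $\Omega$, and $h\geq h'\geq0$ where $x_1>k+l/2$. Consequently
\begin{equation}\label{normal}
 F(h)\geq\tfrac12F(h')+\Phi(h_a),\qquad|h_a|\geq|h'_a|-\eta,
\end{equation}
where $F(h')$ is summed over $\Omega'$ and $\eta=G(2ke_1)-G((2k+l)e_1)$. When $j=1$, $F(h')\geq F^*$ by Theorem \ref{periodic_theorem}, and $|h'_a|=W-G(le_1)\geq1$.

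\subsubsection*{Case of $\zed^4$}
Harmonicity at $e_1$ gives $G(2e_1)+6G(e_1+e_2)=7W-8<0.677$. Hence $G(e_1+e_2)<0.113$ and $G(2e_1)<0.1$. Also $M_j\leq8(W-1)-\rho(1)<1.87<L_8(3)$, so only dipoles compete.

Let $j=1$. A parallel dipole has $\|h\|_2^2>2$ by \eqref{parallel}. Applying \eqref{concave} to each half, $F(h)\geq2\Phi(1)>1.89$. A normal dipole has $F(h)\geq\frac12F^*+\Phi(0.9)>1.96$ by \eqref{normal}.

Let $j\geq2$. Then $\Omega_j$ lies in the half space $x_1+x_2\geq2$, whose Green's function at a corner $a$ is $G_a-G_{a-e_1-e_2}$. This function has squared norm $\frac43W$ on the half space, and its value at $a$ exceeds $1.126$. So $M_j\leq\frac43W-\rho(1.126)<1.573$. A non-adjacent dipole has $F(h)\geq2\Phi(1)>1.89$. Two adjacent vertices have degrees in $\Omega_j$ summing to at least 9, so an adjacent dipole has $m_1=-\frac14$ and $m_2\geq\frac9{64}$. By Lemma \ref{energy_lemma}, $\langle h,\nu\rangle>1.82$, and $F(h)\geq2\Phi(0.91)>1.58$.

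\subsubsection*{Case of $\zed^3$}
Note first that $\eta<0.138$ when $l=1$. For $k=1$ this is read from the table. For $k\geq2$, use $G(x+e_1)\geq G(x)/6$ to get $\eta\leq\frac56G(300)$.

Let $j=1$, and let $F^\parallel$ be the value of the parallel dipole on two corners. By \eqref{parallel} its squared norm lies in $(2.2226,2.2232)$. At its two points, $|h|=1-G(200)+G(210)\in(0.9582,0.9583)$. The rest of each half has mass less than $0.194$. So \eqref{taylor} gives
\[
 2.06<F^\parallel<2.075 .
\]
The other parallel dipoles have $F(h)\geq F^\parallel$. The remaining competitors are excluded as follows.
\begin{itemize}
\item If $\nu$ has one sign, $F(h)\geq M_1\geq\psi(6(W-1))>2.2$.
\item If $N\geq4$, $F(h)\geq L_6(4)>2.13$.
\item If $N=3$ and $\omega\leq1$, $F(h)\geq3\Phi(0.9)>2.2$.
\item If $N=3$ and $\omega=2$, the points form a path with alternating signs. Then $m_1=-\frac23$, $m_2\geq\frac{17}{36}$ and $m_3\geq-\frac{60}{216}$. By Lemma \ref{energy_lemma}, $\langle h,\nu\rangle>2.61$, so $F(h)\geq3\Phi(0.87)>2.11$.
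\item A normal dipole has $|h_a|>0.862$ if $l=1$, and $|h_a|\geq W-2G(200)>1$ if $l\geq2$. So $F(h)\geq\frac12F^*+\Phi(0.862)>2.10$.
\end{itemize}

Let $j=2$. By \eqref{norm_formula} and the recurrence, the corner Green's function has squared norm $2A(200)-A(220)=6(G(100)-G(210))<1.805$. Its value at the corner is $W-2G(200)+G(220)\geq1.17$. So $M_2\leq1.805-\rho(1.17)<1.643$. This is less than $L_6(3)$ and $2\Phi(1)$, which leaves adjacent dipoles. A parallel one has $F(h)\geq2\psi(0.968)>1.76$ by \eqref{parallel}. For a normal one, $h'$ is a parallel dipole in a half space. Thus \eqref{normal} gives
\[
 F(h)\geq\tfrac12F^\parallel+\Phi(0.958-0.138)>1.66.
\]

Let $j=3$. The corner Green's function has squared norm
\[
 3A(200)-3A(220)+A(222)=6\bigl(G(100)-2G(210)+G(221)\bigr)<1.454 .
\]
So $M_3<1.454-\rho(1)<1.366<L_6(2)$. This completes the proof.\qed

\section{The spectral factors of the $\zed^d$ and $\rD_d$ tilings}
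Put $F_j=q^2\gamma_j/(2\pi^2)$. The bulk controls if and only if $F_j\geq(1-j/d)F_0$ for all $j$. Forgetting one antisymmetry shows that, for any tiling with the reflection condition,
\begin{equation}\label{halving}
 \gamma_{j+1}\geq\tfrac12\gamma_j,
\end{equation}
as was observed for the plane in \cite{HSa}. Hence $\Gamma_{d-1}\leq\Gamma_{d-2}$, and only $j\leq d-2$ need be checked. For $d\geq5$, Theorem \ref{periodic_theorem}(b) gives $F_0=B-\varrho$, where $\varrho=\sum_x\rho(G(x))\leq\kappa B^2$.

\begin{lemma}\label{criterion_lemma}
Let $\sT$ be $\zed^d_r$ or $\rD_d$ with $d\geq5$, and let $A_*=\min_iA(2e_i)$. If
\begin{equation}\label{criterion}
 (d-1)B+\varrho<dA_*,
\end{equation}
then $F(G_a^{\Omega_S})>(1-|S|/d)F_0$ for all $S\neq\emptyset$ and $a\in\Omega_S$.
\end{lemma}
\begin{proof}
A closed walk which leaves $\Omega_S$ leaves one of the half spaces $\Omega_{\{i\}}$, $i\in S$. Each half space Green's function has squared norm at least $A_*$, by monotonicity in the domain. So \eqref{path_sum} gives $B-\|G_a^{\Omega_S}\|_2^2\leq|S|(B-A_*)$. Since $G_a^{\Omega_S}\leq G_a$, its total defect is at most $\varrho$. Thus $F(G_a^{\Omega_S})\geq F_0-|S|(B-A_*)$, and \eqref{criterion} says that $B-A_*<F_0/d$.
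\end{proof}

By Theorem \ref{open_theorem}, \eqref{criterion} implies bulk control on $\zed^d$ and $\rD_d$. It does so also on $\zed^d_r$ for $d\geq6$, since there any candidate with $N\geq2$ has $F(h)>1.60>B_6\geq F_0$, by Lemmas \ref{small_lemma} and \ref{jensen_lemma}.

\begin{proof}[Proof of Theorem \ref{mixing_theorem}]
\emph{Dimension 3.} On $\zed^3$, $F_1=F^\parallel>2.06>\frac23F_0$.

On $\rD_3$, $\frac23F_0<1.764$, and we show that every candidate on $\Omega_1$ has $F(h)>1.77$. By \eqref{A_fcc}, the corner Green's function has squared norm above $1.83$ and maximum below $1.145$. So $M_1\geq1.83(1-1.145^2\kappa)>1.77$. By \eqref{one_sign} and Lemmas \ref{small_lemma} and \ref{jensen_lemma}, only adjacent dipoles remain. For these $m_1=-\frac16$, and $144m_2$ counts the vertices of $\Omega_1$ adjacent to exactly one of $a,b$. This count is $8+8-2\cdot2$ if $a_1=b_1=1$, and at least $8+12-2\cdot4$ otherwise. So $m_2\geq\frac1{12}$. Since $\hat\mu\geq-\frac13$, the spectrum of $P_{\Omega_1}$ lies in $[-\frac13,1]$, where $(1-\lambda)^{-2}\geq1+2\lambda+\frac{33}{16}\lambda^2$. Hence $\|h\|_2^2>1.838$. From $G_a^{\Omega_1}(b)\geq G_a^{\Omega_1}(a)/12$, the same bound with $a,b$ exchanged, and \eqref{G_max}, one has $\|h\|_\infty\leq\frac{11}{12}W<1.233$. So $F(h)\geq1.838(1-1.233^2\kappa)>1.77$.

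\emph{Dimension 4.} On $\zed^4$, $F_0<2.379$. By Theorem \ref{open_theorem}, \eqref{A_cubic} and \eqref{defect},
\[
 F_1\geq8(W-1)-0.125>1.79>\tfrac34F_0 .
\]
By \eqref{path_sum} and \eqref{concave}, $F_2\geq\psi(1+\frac{18}{64})>1.196>\frac12F_0$.

On $\rD_4$, and on $\zed^4_r$ with $r\geq1$, one has $F_1\leq A(2e_1)\leq\frac43W$. This is \eqref{A_D} in the first case. In the second it is \eqref{A_cubic}, because $2e_1$ is a sum of two non-parallel generators of $\zed^d_r$. Since $\|h^*\|_\infty=1$, $F_0\geq2W\Phi(1)>1.89W$. Therefore $F_1<\frac34F_0$, and the boundary controls.

\emph{Dimension 5.} On $\zed^5$, \eqref{defect} gives $\varrho<0.06$. Then
\[
 4B+\varrho<7.812<7.815<50(W_5-1)=5A_*,
\]
so the bulk controls. On $\zed^5_r$ with $r\geq1$, $F_1\leq\frac54W_5<1.446$, while $\frac45F_0>\frac45(1.92-0.06)=1.488$. So the boundary controls.

On $\rD_d$, $\hat\mu=\binom d2^{-1}\sum_{i<k}\cos\theta_i\cos\theta_k\leq X^2$, where $X=d^{-1}\sum_i\cos\theta_i$ is the symbol of the walk on $\zed^d$. The function $(1-\lambda)^{-2}-1-2\lambda-3\lambda^2$ is increasing for $\lambda<1$. Hence
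\begin{equation}\label{B_D}
 B\leq1+\frac3q+\sum_{n\geq3}(n+1)\int X^{2n}.
\end{equation}
For $d=5$ the sum is $\frac12(B_5+W_5)-1.281$, so $B<1.342$ and $\varrho<0.004$. In $\Omega_1$ a corner is the base of 32 closed walks of length 2. It is the base of $192+96+48$ closed walks of length 3, sorted by the number of vertices with $x_1=2$. By \eqref{path_sum},
\[
 A_*\geq1+\frac{3\cdot32}{40^2}+\frac{4\cdot336}{40^3}=1.081 .
\]
Thus $4B+\varrho<5.372<5A_*$, and the bulk controls on $\rD_5$.

\emph{Dimension at least 6.} On $\zed^d_r$, $r\geq0$, one has $A_*\geq\frac d{d-1}W_d$. For $d=6$, \eqref{criterion} follows from $5B+\varrho<7.91<\frac{36}5W_6$. For $d\geq7$ let $c=(\frac d{d-1})^2\geq1+\frac2d+\frac3{d^2}+\frac4{d^3}$. Using $W_d\geq1+p_2+p_4$ and Lemma \ref{bubble_lemma},
\begin{align*}
 cW_d-B_d&\geq(c-1)(1+p_2)-2p_2-4p_4-T_d\\
 &\geq\frac1d+\frac1{d^2}+\frac5{d^3}-T_d\geq\frac5{d^3}.
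\end{align*}
Since $\varrho/(d-1)\leq1.57^2\kappa/(d-1)<3/d^3$, \eqref{criterion} holds.

On $\rD_d$, the sum in \eqref{B_D} is at most $\frac47T_d$, and $(d-1)T_d<1.13$ by Lemma \ref{bubble_lemma}. So
\[
 (d-1)(B-1)+\varrho\leq\frac3{2d}+\frac47\cdot1.13+0.003<1.
\]
As $A_*\geq1$, \eqref{criterion} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic_theorem}]
By Lemma \ref{bubble_lemma}, $W_d=1+\frac1{2d}+\frac3{4d^2}+O(d^{-3})$. Inserting this in \eqref{gamma_formula} gives the expansion of $\gamma$. A corner $a$ of $\Omega_j$ has $k=2d-j$ neighbors in $\Omega_j$, and is the base of $3k^2+O(d)$ closed walks of length 4. Longer walks contribute at most $T_d$ to \eqref{path_sum}. Hence
\[
 \|G_a^{\Omega_j}\|_2^2=1+\frac{3k}{4d^2}+\frac{15k^2}{16d^4}+O(d^{-3}).
\]
By \eqref{defect}, the total defect is $\frac{\pi^2}{12d^2}+O(d^{-3})$. The claim follows from Theorems \ref{periodic_theorem}(b) and \ref{open_theorem}.
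\end{proof}

\section{The spectral factors of a general tiling}\label{general_section}

\begin{proof}[Proof of Theorem \ref{general_theorem}]
By \eqref{halving}, $\Gamma_j\leq2^j(1-j/d)\Gamma_0$, and $2^j(d-j)\leq2^{d-1}$. This proves the upper bound.

Fix $1\leq j\leq d-2$, and let $n$ be a large multiple of $2^d$. Start from the graph $\zed^d$. For each $z\in\zed^d$ add a cluster of $2^j$ \emph{hubs}
\[
 v_{z,\epsilon}=z+\bigl(\tfrac{\epsilon_1}4,\dots,\tfrac{\epsilon_j}4,\tfrac12,\dots,\tfrac12\bigr),\qquad\epsilon\in\{\pm1\}^j,
\]
and join each of them to all points of $z+\{0\}^j\times\{0,1\}^{d-j}$. Whenever two hubs of a cluster differ only in coordinate $i$, add $n$ \emph{connectors} of degree 2, each joined to both hubs. Place the connectors on the hyperplane $x_i=z_i$, near the midpoint of the two hubs, invariantly under integer translations and sign changes of coordinates. Every edge lies in a closed unit cube, so the reflection condition holds. A hub has degree $k=jn+2^{d-j}$, and all other degrees are bounded independently of $n$.

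The function $\zeta_z=k^{-1}\sum_\epsilon\epsilon_1\cdots\epsilon_j\,\delta_{v_{z,\epsilon}}$ satisfies $\Delta\zeta_z=k\zeta_z$, so it lies in $\sH^2$. With $\alpha=1-\cos(2\pi/k)$, $f(\zeta_z)=2^j\alpha$.

We claim that, for $n$ large, any $\xi\in\sH^2$ with $\|\xi\|_\infty\leq\frac12$ and $f(\xi)\leq2^d\alpha$ is an integer combination of the $\zeta_z$. Indeed $\|\xi\|_2=O(n^{-1})$, so the integer valued function $\nu=\Delta\xi$ vanishes off the hubs. If hubs $v,v'$ share connectors, then $\xi=\frac12(\xi_v+\xi_{v'})$ at each of these $n$ vertices. Therefore $\xi_v+\xi_{v'}=O(n^{-3/2})$. By Cauchy--Schwarz, $\nu_v=k\xi_v+O(n^{-1/2})$, and likewise at $v'$. So the integer $\nu_v+\nu_{v'}$ is $O(n^{-1/2})$, and must vanish. Thus $\nu$ is an integer combination of the $\Delta\zeta_z$. The claim follows since $\Delta$ is injective on $\ell^2$.

By the claim, $\gamma_0=2^j\alpha$ and $\gamma_i\geq\alpha$ for all $i$. The function $\zeta_0$ is odd in $x_1,\dots,x_j$, so \eqref{halving} gives $\gamma_i=2^{j-i}\alpha$ for $i\leq j$. Antisymmetrizing $\zeta_0$ in further coordinates gives $\gamma_i=\alpha$ for $i\geq j$. Hence
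\[
 \Gamma_i=2^{\min(i,j)}\Bigl(1-\frac id\Bigr)\Gamma_0 .
\]
Since $j\leq d-2$, this has a strict maximum at $i=j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT76}
Baernstein, Albert, II, and B. A. Taylor.
\newblock ``Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space.''
\newblock \emph{Duke Math. J.} 43 (1976): 245--268.

\bibitem{BTW88}
Bak, Per, Chao Tang, and Kurt Wiesenfeld.
\newblock ``Self-organized criticality.''
\newblock \emph{Phys. Rev. A} 38 (1988): 364--374.

\bibitem{BCD}
Bou-Rabee, Ahmed, William Cooperman, and Paul Dario.
\newblock ``Rigidity of harmonic functions on the supercritical percolation cluster.''
\newblock arXiv:2303.04736.

\bibitem{GB00}
Glasser, M. L., and J. Boersma.
\newblock ``Exact values for the cubic lattice Green functions.''
\newblock \emph{J. Phys. A} 33 (2000): 5017--5023.
\newblock The values $\frac13(W_3-G(x))$ used here are also tabulated in arXiv:0905.0056, Table 1.

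\bibitem{GM10}
Golub, Gene H., and G\'erard Meurant.
\newblock \emph{Matrices, Moments and Quadrature with Applications.}
\newblock Princeton University Press, 2010.

\bibitem{HSS93}
Hara, Takashi, Gordon Slade, and Alan D. Sokal.
\newblock ``New lower bounds on the self-avoiding-walk connective constant.''
\newblock \emph{J. Stat. Phys.} 72 (1993): 479--517. arXiv:hep-lat/9302003.

\bibitem{HJL19}
Hough, Robert, Daniel Jerison, and Lionel Levine.
\newblock ``Sandpiles on the square lattice.''
\newblock \emph{Comm. Math. Phys.} 367 (2019): 33--87.

\bibitem{HSa}
Hough, Robert, and Hyojeong Son.
\newblock ``Cut-off for sandpiles on tiling graphs.''
\newblock \emph{Ann. Probab.} 49 (2021): 671--731. arXiv:1902.04174.

\bibitem{HSb}
Hough, Robert, and Hyojeong Son.
\newblock ``The spectrum of the abelian sandpile model.''
\newblock \emph{Math. Comp.} 90 (2021): 441--469. arXiv:1905.07015.

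\bibitem{JLP19}
Jerison, Daniel C., Lionel Levine, and John Pike.
\newblock ``Mixing time and eigenvalues of the abelian sandpile Markov chain.''
\newblock \emph{Trans. Amer. Math. Soc.} 372 (2019): 8307--8345.

\bibitem{KSW}
Kaiser, Robin, Ecaterina Sava-Huss, and Yuwen Wang.
\newblock ``Abelian sandpiles on Sierpi\'nski gasket graphs.''
\newblock arXiv:2209.03169.

\bibitem{LW95}
L\"uscher, Martin, and Peter Weisz.
\newblock ``Coordinate space methods for the evaluation of Feynman diagrams in lattice field theories.''
\newblock \emph{Nuclear Phys. B} 445 (1995): 429--450.

\bibitem{W39}
Watson, G. N.
\newblock ``Three triple integrals.''
\newblock \emph{Quart. J. Math.} 10 (1939): 266--276.

\end{thebibliography}

\end{document}
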